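\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\def\ls{\lesssim} \def\gs{\gtrsim}
\def\la{\langle} \def\ra{\rangle}
\def\R{\mathbb{R}} \def\C{\mathbb{C}} \def\S{\mathbb{S}}
\def\D{\mathcal{D}} \def\H{\mathcal{H}}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section} \numberwithin{thm}{section}

\begin{document}
\title[Large data GWP for Dirac-Klein-Gordon systems]{Large data global well-posedness for Dirac-Klein-Gordon systems with pseudovector or bounded coupling in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the three dimensional Dirac-Klein-Gordon system with pseudovector coupling is globally well-posed for data of any size, with no symmetry assumption. This follows from a large data theorem in the energy space for all systems whose scalar and pseudoscalar couplings are bounded smooth functions of the meson field. The only conserved quantity we use is the charge.
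\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

There are two classical ways to couple a Dirac field to a meson field of spin zero, see \cite{BjDr,Dy}. Coupling to the field itself gives the Yukawa form of the Dirac-Klein-Gordon (DKG) system,
\begin{equation}\label{Y}
(-i\gamma^\mu\partial_\mu+M)\psi=\phi\psi,\qquad (\Box+m^2)\phi=\psi^\dag\gamma^0\psi .
\end{equation}
Coupling to its gradient gives the pseudovector form, which describes pion-nucleon and axion-fermion interactions:
\begin{equation}\label{PV}
\left\{\begin{aligned}
&(-i\gamma^\mu\partial_\mu+M)\psi=g\,(\partial_\mu\phi)\,\gamma^\mu\gamma^5\psi\\
&(\Box+m^2)\phi=-g\,\partial_\mu(\psi^\dag\gamma^0\gamma^\mu\gamma^5\psi).
\end{aligned}\right.
\end{equation}
The unknowns are $\psi:\R^{1+3}\to\C^4$ and $\phi:\R^{1+3}\to\R$, the parameters are $M,m\ge0$ and $g\in\R$, and $\Box=\partial_t^2-\Delta$. In terms of the Pauli matrices $\sigma^j$ we take
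\[
\gamma^0=\begin{pmatrix}0&I\\ I&0\end{pmatrix},\qquad
\gamma^j=\begin{pmatrix}0&\sigma^j\\ -\sigma^j&0\end{pmatrix},\qquad
\gamma^5=\begin{pmatrix}-I&0\\ 0&I\end{pmatrix}.
\]
We prescribe
\begin{equation}\label{data}
(\psi,\phi,\partial_t\phi)|_{t=0}=(\psi_0,\phi_0,\phi_1).
\end{equation}

The central question for such systems is whether large smooth solutions stay smooth. The energy has no sign, so the only coercive conserved quantity is the charge $\|\psi(t)\|_{L^2}^2$. For \eqref{Y} the charge is subcritical in dimensions one and two, where large data global existence is due to Chadam \cite{Ch} and to Gr\"unrock and Pecher \cite{GrPe}. Bejenaru and Borges \cite{BB} proved scattering in two dimensions for small data without spatial decay, when $2M>m>0$.

In three dimensions the charge is critical for \eqref{Y}. D'Ancona, Foschi and Selberg \cite{DFS} found the full null structure and proved local well-posedness at every regularity above the critical one. Small data global results include \cite{Ba,Wa,BH,CH1,Bo}. For large data there are solutions on or near a special class for which the source of $\phi$ vanishes \cite{ChGl,Ba2,CH2}, solutions with a large meson field and a small spinor \cite{CDLZ}, and conditional results \cite{CH3}. The general problem is open; a recent account is in \cite[Section 1.1]{Bo}. For \eqref{PV} the scale invariant space is $(\psi,\phi)\in\dot H^{1/2}\times\dot H^{3/2}$, so on the face of it the charge is supercritical.

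In this paper we solve the large data problem for \eqref{PV}. Put
\[
\H=H^{\frac12}\times H^1\times L^2,\qquad \H^j=H^j\times H^j\times H^{j-1}\quad(j=2,3,\dots),
\]
where all spaces are over $\R^3$.

\begin{thm}\label{thm:pv}
Let $M,m\geq0$, $g\in\R$ and $j\geq2$. For all data in $\H^j$ the problem \eqref{PV}, \eqref{data} has a unique global solution with $(\psi,\phi,\partial_t\phi)\in C(\R;\H^j)$. In particular, data in $\bigcap_j\H^j$ give global $C^\infty$ solutions.
\end{thm}

Dyson's chiral rotation \cite{Dy} turns \eqref{PV} into a system without derivatives, in which the mass $M$ is replaced by $Me^{2ig\phi\gamma^5}$. We therefore study
\begin{equation}\label{DKG}
\left\{\begin{aligned}
&-i\gamma^\mu\partial_\mu\psi+F(\phi)\psi=0\\
&\Box\phi_a+W_a(\phi)=\psi^\dag\gamma^0G_a(\phi)\psi,\qquad a=1,\dots,n,
\end{aligned}\right.
\end{equation}
for $k$ spinors and $n$ mesons, that is for $\psi\in\C^4\otimes\C^k$ and $\phi\in\R^n$. Call a matrix \emph{admissible} if it equals $I\otimes A+i\gamma^5\otimes B$ with $A,B$ Hermitian. These are the scalar and pseudoscalar couplings. Our hypothesis is:
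\begin{itemize}
\item[(H)] $F$ and $G_a$ are smooth functions on $\R^n$ with admissible values, bounded together with all their derivatives. The map $W:\R^n\to\R^n$ is smooth, $W(0)=0$, and its derivatives of order at least one are bounded.
\end{itemize}

\begin{thm}\label{thm:main}
Assume {\rm(H)}. For all data in $\H$ the problem \eqref{DKG}, \eqref{data} has a global solution with
\[
(\psi,\phi,\partial_t\phi)\in C(\R;\H),\qquad \psi\in L^4_{loc}(\R;L^4(\R^3)).
\]
It is the only distributional solution with $\psi,\phi\in C(\R;L^2)$. For each $T>0$ the map from data to solutions is continuous from $\H$ to $C([-T,T];\H)$, and it is bounded on bounded sets. If the data belong to $\H^j$, the solution belongs to $C(\R;\H^j)$.
\end{thm}

The system \eqref{DKG} is Lagrangian when $G_a=-\partial_aF$ and $W=\nabla V$, and $\H$ is then the space on which its energy is naturally defined. The proof does not need this structure. Besides \eqref{PV}, the theorem covers an axion with a cosine potential and the isospin coupling $F=M\exp(i\gamma^5\otimes\sigma\cdot\phi)$. It also covers systems that coincide with \eqref{Y} for $|\phi|\le R$, with $R$ arbitrarily large, and saturate beyond. No condition is placed on the masses. To our knowledge these are the first global regularity results for a nontrivially coupled relativistic Dirac-scalar system in three dimensions that hold for all data.

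We do not settle the large data problem for \eqref{Y} itself. There $F(\phi)=M-\phi$ is unbounded, and our argument uses the bound on $F$ in an essential way. We also make no claim about scattering.

We next describe the difficulty and the method. A bounded $F$ does not by itself give any gain in frequency. Think of two spinor beams of unit charge and frequency $\nu$, running against each other in a tube of length $1$ and width $\nu^{-1/2}$. This is the configuration that limits bilinear cone restriction estimates, see \cite{Ta}. A meson wave of frequency $\nu$ and amplitude one in the same tube has $H^{1/2}$ norm about one, and the interaction of the three waves can be of size one for every $\nu$. Moreover, the factors $F(\phi)$ and $G_a(\phi)$ oscillate in an uncontrolled way. This destroys the relation between angles and modulations on which the null form estimates of \cite{DFS,BH,BB} rest.

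Our first ingredient is a null form estimate which does not use that relation, because it holds with absolute values inside the integral (Proposition \ref{pro:quad}). It is at the regularity of the charge and loses one logarithm of the meson frequency. The Schouten identity of spinor algebra exchanges partners between the two null forms. This reduces the estimate to a quadratic one, which we prove by the Cauchy-Schwarz method of Klainerman and Machedon \cite{KM}, using Lorentz invariance as Foschi does in \cite{Fo}. A physical space approach to $L^2$ bounds for spinor null forms is given in \cite{Li}.

The second ingredient pays for the logarithm. Since $F$ is bounded, the charge above frequency $\lambda$ is fed, up to a power-small error, only by the charge above frequency $\lambda^{1/5}$, and only at a bounded rate. Iterating this Volterra inequality shows that the tail decays faster than any power of $\log\lambda$. The step is in the spirit of the estimates with loss of regularity in \cite{BaCh}. The null form estimate then bounds the tail by nearly the cube of the tail at a lower frequency. This upgrades logarithmic decay to power decay, and finitely many further steps reach $H^{1/2}$.

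The paper is organized as follows. Section \ref{sect:red} fixes notation, reduces \eqref{PV} to \eqref{DKG} and records the null structure in pointwise form. Section \ref{sect:fs} introduces the function spaces and proves the null form estimate and the linear estimates. Section \ref{sect:nl} contains the a priori bounds and the proofs of the two theorems.

\section{Notation and Reductions}\label{sect:red}

\subsection{Notation}
We write $A\ls B$ if $A\le CB$ with an inessential constant $C$. Points of $\R^{1+3}$ are $z=(t,x)$, and $L^qL^r$ means $L^q_tL^r_x$. For $h\in\R^3$ let $\tau_hf(x)=f(x+h)$ and $\delta_hf=\tau_hf-f$.

Fix a smooth radial function $\beta$ with $\beta=1$ for $|\xi|\le1$ and $\beta=0$ for $|\xi|\ge2$. For real $\mu\ge1$ set $P_{\le\mu}=\beta(D/\mu)$ and $P_{>\mu}=I-P_{\le\mu}$. The letter $\nu$ always denotes an element of $\{1,2,4,\dots\}$. We set $P_1=P_{\le1}$, $P_\nu=P_{\le\nu}-P_{\le\nu/2}$ for $\nu\ge2$, and
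\[
\ell_\nu=\log(2\nu).
\]

Let $\|\cdot\|$ be any of the norms used below; all of them are invariant under $\tau_h$. Then
\begin{equation}\label{eq:diff}
\|\delta_hP_\nu f\|\ls\min(1,\nu|h|)\,\|P_\nu f\|,\qquad
\|P_{>\mu}f\|\ls\sup_{|h|\le1/\mu}\|\delta_hf\|.
\end{equation}
The first bound holds because the kernel of $\delta_hP_{\le2\nu}$ has $L^1$ norm $\ls\min(1,\nu|h|)$. For the second, write $P_{>\mu}f=-\int\mu^3\check\beta(\mu h)\,\delta_hf\,dh$ and use $\|\delta_hf\|\le(1+\mu|h|)\sup_{|h'|\le1/\mu}\|\delta_{h'}f\|$.

\subsection{Setup of the system and null structure}\label{subsect:setup}
Let $\alpha^j=\gamma^0\gamma^j=\mathrm{diag}(-\sigma^j,\sigma^j)$, $\D=\partial_t+\alpha\cdot\nabla$ and $S(t)=e^{-t\alpha\cdot\nabla}$. The first equation of \eqref{DKG} reads
\begin{equation}\label{eq:dirac}
\D\psi=-i\gamma^0F(\phi)\psi .
\end{equation}
If $\Gamma$ is admissible, then $\gamma^0\Gamma$ is Hermitian. Hence the charge is conserved and the source of $\phi$ is real.

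\begin{lem}\label{lem:dyson}
Let $j\ge2$ and $\psi=e^{ig\phi\gamma^5}\Psi$. Then $(\psi,\phi)$ is a solution of \eqref{PV} continuous in $\H^j$ if and only if $(\Psi,\phi)$ is a solution of \eqref{DKG} continuous in $\H^j$, with
\[
F(\phi)=Me^{2ig\phi\gamma^5},\qquad G=-F',\qquad W(\phi)=m^2\phi .
\]
These functions satisfy {\rm(H)}.
\end{lem}

\begin{proof}
We have $F=M\cos(2g\phi)+i\gamma^5M\sin(2g\phi)$, so (H) holds. Since $H^j$ is an algebra, the change of unknown preserves $\H^j$. Since $\gamma^5$ anticommutes with $\gamma^\mu$,
\[
(-i\gamma^\mu\partial_\mu+M)\psi-g(\partial_\mu\phi)\gamma^\mu\gamma^5\psi
=e^{-ig\phi\gamma^5}\big(-i\gamma^\mu\partial_\mu\Psi+F(\phi)\Psi\big).
\]
So the two Dirac equations are equivalent. The current $\psi^\dag\gamma^0\gamma^\mu\gamma^5\psi$ is the same for $\psi$ and $\Psi$. By \eqref{eq:dirac} its divergence is $2\Psi^\dag\gamma^0(i\gamma^5F)\Psi$, and $2ig\gamma^5F=F'$. So the two meson equations are equivalent as well.
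\end{proof}

For $a,b\in\C^2$ let $a\wedge b=a_1b_2-a_2b_1$ and $a^*=(\overline{a_2},-\overline{a_1})$, so that $a^\dag b=a^*\wedge b$. Split each of the $k$ spinors in $\psi$ into its upper and lower halves $\psi_L,\psi_R\in\C^2$. We call the $2k$ vectors $\psi_L^*,\psi_R$ the \emph{Weyl components} of $\psi$, and list them as $\psi^{(1)},\dots,\psi^{(2k)}$. One checks that $(\sigma^ja)^*=-\sigma^ja^*$. Therefore, if $\D\psi=0$, every Weyl component solves the same equation
\begin{equation}\label{weyl}
(\partial_t+\sigma\cdot\nabla)u=0 .
\end{equation}
Define
\[
[\psi,\chi]=\sum_{b,c=1}^{2k}\big|\psi^{(b)}\wedge\chi^{(c)}\big| .
\]
This is a seminorm in each argument, and $[\psi,\chi]\ls|\psi||\chi|$. For admissible $\Gamma$, the matrix $\gamma^0\Gamma$ only pairs upper halves with lower halves. This gives the pointwise form of the null structure:
\begin{equation}\label{null}
|\psi^\dag\gamma^0\Gamma\chi|\ls|\Gamma|\,[\psi,\chi].
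\end{equation}
We will also use the Schouten identity, valid for all $a,b,c,d\in\C^2$:
\begin{equation}\label{schouten}
(a\wedge b)(c\wedge d)=(a\wedge c)(b\wedge d)-(a\wedge d)(b\wedge c).
\end{equation}

\subsection{A majorant for the wave kernel}
We need a positive kernel which dominates the frequency localized wave propagator and whose Fourier transform obeys a Lorentz invariant bound.

\begin{lem}\label{lem:K}
For each $\nu\ge2$ there is a nonnegative $K_\nu\in L^1(\R^{1+3})$ with the following properties, uniformly in $\nu$.

{\rm i)} If $a$ is smooth and supported in $\{\frac12\le|\xi|\le2\}$, then for $|t|\le1$ the kernel of $a(D/\nu)|D|^{-1}e^{\pm it|D|}$ is bounded in modulus by $C_aK_\nu(t,x)$.

{\rm ii)} For $|\tau|\le|\xi|$,
\[
|\widehat{K_\nu}(\tau,\xi)|\ls\frac{\mathbf 1_{\{|\xi|\le C\nu\}}}{1+|\xi|^2-\tau^2}.
\]
\end{lem}

\begin{proof}
Let $E(t)$ be the kernel of $\sin(t|D|)/|D|$. It is odd in $t$, and for $t>0$ it is a positive measure of mass $t$. Let $\rho$ be the convolution of $(1+|x|)^{-4}$ with a nonzero nonnegative Schwartz function whose Fourier transform has compact support. Then $\rho\in L^1$, $\rho\gs(1+|x|)^{-4}$, and $\hat\rho$ has compact support. With $\rho_\nu(x)=\nu^3\rho(\nu x)$ put
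\[
K^0_\nu(t,\cdot)=e^{-|t|}E(|t|)*\rho_\nu,\qquad K_\nu(t,x)=K^0_\nu(t,x)+K^0_\nu(t+\nu^{-1},x).
\]
Use the identity $e^{\pm i\theta}\sin b=\sin(\theta+b)-e^{\mp ib}\sin\theta$ with $\theta=t|\xi|$ and $b=|\xi|/\nu\in[\frac12,2]$. It expresses the symbol in i) as
\[
a_1(\xi/\nu)\frac{\sin((t+\nu^{-1})|\xi|)}{|\xi|}+a_2(\xi/\nu)\frac{\sin(t|\xi|)}{|\xi|},\qquad a_1,a_2\in C_c^\infty .
\]
Since $|\check a_1|+|\check a_2|\ls\rho$, this proves i). Part ii) follows from
\[
\widehat{K^0_\nu}(\tau,\xi)=2\hat\rho(\xi/\nu)\,\mathrm{Re}\,\frac1{(1+i\tau)^2+|\xi|^2}. \qedhere
\]
\end{proof}

\section{Function spaces and linear estimates}\label{sect:fs}

In this section $I=[0,T]$ with $0<T\le1$. Space-time norms and integrals are over $I\times\R^3$ unless we say otherwise, and constants do not depend on $T$.

\subsection{Resolution space}
For the spinor we use the space $U^2$ of Koch and Tataru \cite{KT,HHK}, which we denote by $U$. An \emph{atom} is a function
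\[
\chi(t)=\sum_J\mathbf 1_J(t)S(t)f_J,\qquad \sum_J\|f_J\|_{L^2}^2\le1,
\]
where $J$ runs over a finite partition of $I$ into intervals. The norm $\|\psi\|_U$ is the infimum of $\sum|c_i|$ over all representations $\psi=\sum c_i\chi_i$ by atoms. It dominates the $L^\infty L^2$ norm.

We recall the Strichartz estimates, see \cite{KeTa}:
\[
\|P_\nu e^{\pm it|D|}f\|_{L^4L^4}\ls\nu^{\frac12}\|f\|_{L^2},\qquad
\|P_\nu e^{\pm it|D|}f\|_{L^3L^6}\ls\nu^{\frac23}\|f\|_{L^2},
\]
and
\begin{equation}\label{eq:inh}
\|\varphi\|_{L^4L^4}+\|(\varphi,\partial_t\varphi)\|_{L^\infty(H^{\frac12}\times H^{-\frac12})}
\ls\|(\varphi,\partial_t\varphi)(0)\|_{H^{\frac12}\times H^{-\frac12}}+\|\Box\varphi\|_{L^{\frac43}L^{\frac43}+L^1L^2}.
\end{equation}
At frequencies $\ls1$ these follow from Bernstein's inequality, since $|I|\le1$. The first two pass to atoms because the time exponents exceed $2$. Together with Bernstein's inequality they give
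\begin{equation}\label{eq:str}
\|P_\nu\psi\|_{L^4L^4}\ls\nu^{\frac12}\|P_\nu\psi\|_U,\qquad
\|P_\nu\psi\|_{L^1L^\infty}\ls\nu^{\frac76}\|P_\nu\psi\|_U .
\end{equation}

The basic estimate of the paper concerns two free waves evaluated at different points. We prove it at the end of this section.

\begin{lem}\label{lem:two}
Let $u,v$ solve \eqref{weyl} on $\R^{1+3}$ with $L^2$ data, and let $\nu\ge2$. Then
\[
\int_{\R^{1+3}}\int_{\R^{1+3}}K_\nu(z-z')\,|u(z)\wedge v(z')|^2\,dz\,dz'\ls\ell_\nu\|u(0)\|_{L^2}^2\|v(0)\|_{L^2}^2 .
\]
\end{lem}

\begin{pro}\label{pro:quad}
For $\nu\ge2$ and $\chi_1,\dots,\chi_4\in U$,
\begin{equation}\label{eq:quad}
\iint K_\nu(z-z')\,[\chi_1,\chi_2](z)\,[\chi_3,\chi_4](z')\,dz\,dz'\ls\ell_\nu\prod_{i=1}^4\|\chi_i\|_U .
\end{equation}
\end{pro}

\begin{proof}
The left side is sublinear in each $\chi_i$, so we may assume that all four are atoms. Let $u_i$ be a Weyl component of $\chi_i$. Then $u_i=\sum_J\mathbf 1_Ju_{i,J}$, where $u_{i,J}$ solves \eqref{weyl} and $\sum_J\|u_{i,J}(0)\|_{L^2}^2\le1$. Hence $|u_i(z)\wedge u_j(z')|^2\le\sum_{J,J'}|u_{i,J}(z)\wedge u_{j,J'}(z')|^2$, and Lemma \ref{lem:two} gives
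\[
A_{ij}:=\iint K_\nu(z-z')|u_i(z)\wedge u_j(z')|^2\,dz\,dz'\ls\ell_\nu .
\]
Apply \eqref{schouten} to $u_1(z),u_2(z),u_3(z'),u_4(z')$. By the Cauchy-Schwarz inequality,
\[
\iint K_\nu(z-z')\,|u_1\wedge u_2|(z)\,|u_3\wedge u_4|(z')\,dz\,dz'\le(A_{13}A_{24})^{\frac12}+(A_{14}A_{23})^{\frac12}\ls\ell_\nu .
\]
Summing over the components gives \eqref{eq:quad}.
\end{proof}

Note that the spinors in \eqref{eq:quad} are not localized in frequency. We measure the meson field at frequency $\nu$ in the norm
\[
\|\varphi\|_{Y_\nu}=\nu^{\frac12}\|\varphi\|_{L^\infty L^2}+\sup_{\chi_1,\chi_2\ \mathrm{atoms}}\int|\varphi|\,[\chi_1,\chi_2]\,dz .
\]
This norm depends only on $|\varphi|$, and monotonically so. It is invariant under $\tau_h$.

\subsection{The linear theory}
The first lemma is a simple form of the duality and interpolation theory for $U^2$ in \cite{HHK}.

\begin{lem}\label{lem:duh}
Let $f\in L^2L^2$, $w(t)=\int_0^tS(t-s)f(s)\,ds$ and $B=\sup_{\chi\ \mathrm{atom}}|\int\chi^\dag f\,dz|$. Then for $0<\eps\le1$,
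\[
\|w\|_U\ls_\eps\|f\|_{L^2L^2}^\eps B^{1-\eps}.
\]
\end{lem}

\begin{proof}
Let $v(t)=S(-t)w(t)$. Divide $I$ into $2^l$ equal intervals $J$, and let $v_l$ be the step function which on each $J$ takes the value of $v$ at the left endpoint. Then $v_0=0$ and $v_l\to v$ uniformly in $L^2$. On each $J$ the difference $v_l-v_{l-1}$ is either zero or the increment of $v$ over the preceding interval. Therefore
\[
\|w\|_U\le\sum_{l\ge1}d_l,\qquad d_l^2=\sum_J\Big\|\int_JS(-s)f(s)\,ds\Big\|_{L^2}^2 .
\]
Cauchy-Schwarz gives $d_l\le2^{-l/2}\|f\|_{L^2L^2}$. Testing $f$ against the atom with $f_J=d_l^{-1}\int_JS(-s)f(s)\,ds$ gives $d_l\le B$. Take a geometric mean of the two bounds and sum over $l$.
\end{proof}

\begin{lem}\label{lem:wave}
Suppose that $\Box\varphi=N_1+N_2$ on $I\times\R^3$, where $|N_2|\ls[\psi_1,\psi_2]$ pointwise. Then for all $\nu\ge1$,
\[
\|P_\nu\varphi\|_{Y_\nu}\ls\ell_\nu\Big(\nu^{-\frac12}\big(\|(\varphi,\partial_t\varphi)(0)\|_{H^1\times L^2}+\|N_1\|_{L^1L^2}\big)+\|\psi_1\|_U\|\psi_2\|_U\Big).
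\]
\end{lem}

\begin{proof}
For $\nu=1$ this follows from Duhamel's formula and Bernstein's inequality, because $\|[\chi_1,\chi_2]\|_{L^\infty L^1}\ls\|\chi_1\|_U\|\chi_2\|_U$. Let $\nu\ge2$.

If $|N|\ls[\chi_1,\chi_2]$, then
\begin{equation}\label{eq:tt}
\Big\|\int_Ie^{\mp it|D|}P_\nu|D|^{-\frac12}N(t)\,dt\Big\|_{L^2}\ls\ell_\nu^{\frac12}\|\chi_1\|_U\|\chi_2\|_U .
\end{equation}
Indeed, by Lemma \ref{lem:K} i) the square of the left side is $\ls\iint K_\nu(z-z')|N(z)||N(z')|\,dz\,dz'$, and Proposition \ref{pro:quad} applies. Choose $N$ to be $[\chi_1,\chi_2]$ times the phase of $e^{\pm it|D|}P_\nu f$. Then \eqref{eq:tt} gives
\[
\|e^{\pm it|D|}P_\nu f\|_{Y_\nu}\ls\ell_\nu^{\frac12}\nu^{\frac12}\|f\|_{L^2}.
\]
This bounds the contribution of the data. It also bounds that of $N_1$, by Minkowski's inequality, since a sharp time cutoff does not increase the $Y_\nu$ norm.

It remains to consider $\varphi_2(t)=\int_0^t|D|^{-1}\sin((t-s)|D|)P_\nu N_2(s)\,ds$. Its $L^\infty L^2$ norm is controlled by \eqref{eq:tt} with $N=\mathbf 1_{[0,t]}N_2$. By Lemma \ref{lem:K} i),
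\[
|\varphi_2(z)|\ls\int K_\nu(z-z')[\psi_1,\psi_2](z')\,dz',
\]
so the second part of its $Y_\nu$ norm is controlled by \eqref{eq:quad}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two}]
By Fatou's lemma we may assume that the Fourier transforms of the data lie in $C_c^\infty(\R^3\setminus\{0\})$. Denote points of the forward light cone by $p=(|\xi|,\xi)$, and let $dp=d\xi/|\xi|$ be the Lorentz invariant measure. Let $\la\cdot,\cdot\ra$ be the Minkowski product of signature $(+,-,-,-)$, so that $\la p,q\ra\ge0$ on the cone.

Choose $\zeta(p)\in\C^2$ measurably with $\zeta\zeta^\dag=\frac12(|\xi|+\sigma\cdot\xi)$. Then $(\sigma\cdot\xi)\zeta=|\xi|\zeta$, $|\zeta|^2=|\xi|$, and
\[
|\zeta(p)\wedge\zeta(q)|^2=|\zeta(p)|^2|\zeta(q)|^2-|\zeta(p)^\dag\zeta(q)|^2=\tfrac12\la p,q\ra .
\]
A solution of \eqref{weyl} is the sum of two half waves with orthogonal data. By the triangle inequality it suffices to treat
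\[
u(z)=\int e^{is_1\la p,z\ra}f(p)\zeta(p)\,dp,\qquad v(z)=\int e^{is_2\la q,z\ra}g(q)\zeta(q)\,dq,\qquad s_1,s_2\in\{\pm1\}.
\]
The $L^2$ norms of the data are comparable to the norms of $f$ and $g$ in $L^2(dp)$.

The function $|u(z)\wedge v(z')|^2$ is a linear combination of products $(u_a\overline{u_b})(z)(v_c\overline{v_d})(z')$ of components. Both factors are in $L^2(\R^{1+3})$ by the Strichartz estimate. By Plancherel's theorem, the integral in the lemma is a constant multiple of
\begin{multline*}
\int\widehat{K_\nu}(\kappa)\,f(p)g(q)\overline{f(p')g(q')}\,\big(\zeta(p)\wedge\zeta(q)\big)\overline{\big(\zeta(p')\wedge\zeta(q')\big)}\\
\times\delta\big(s_1(p-p')+s_2(q-q')\big)\,dp\,dq\,dp'\,dq',
\end{multline*}
where $\kappa=(\tau,\eta)$ equals $p-p'$ up to the signs of its time and space parts. Thus $|\eta|^2-\tau^2=2\la p,p'\ra\ge0$, and Lemma \ref{lem:K} ii) gives
\[
|\widehat{K_\nu}(\kappa)|\ls b(\la p,p'\ra),\qquad b(y)=\frac{\mathbf 1_{\{y\le C^2\nu^2\}}}{1+y}.
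\]

If $s_1=s_2$, the constraint is $p+q=p'+q'$. It implies $\la p,q\ra=\la p',q'\ra$, so the product of the two wedge factors has modulus $\frac12\la p,q\ra$. If $s_1\ne s_2$, we interchange the names of $q$ and $q'$. The constraint is then again $p+q=p'+q'$, and the modulus is $\frac12(\la p,q'\ra\la p',q\ra)^{1/2}$. This is at most $\frac12\la p,q\ra$, because $\la p,q'\ra\le\la p,p'+q'\ra=\la p,q\ra$, and similarly for $\la p',q\ra$. In both cases we are left with
\[
\int\la p,q\ra\,b(\la p,p'\ra)\,|f(p)g(q)|\,|f(p')g(q')|\,\delta(p+q-p'-q')\,dp\,dq\,dp'\,dq' .
\]
The kernel is symmetric under $(p,q)\leftrightarrow(p',q')$. By Cauchy-Schwarz it is enough to show that
\[
\la p,q\ra\int b(\la p,p'\ra)\,\delta(p+q-p'-q')\,dp'\,dq'\ls\ell_\nu
\]
for all non-parallel $p,q$.

The left side is Lorentz invariant, so we may take $p=r(1,e)$ and $q=r(1,-e)$ with $e\in\S^2$. Then $\la p,q\ra=2r^2$ and $p'=r(1,\vartheta)$ with $\vartheta\in\S^2$, and the measure becomes $\frac12d\vartheta$. Substituting $y=\la p,p'\ra=r^2(1-e\cdot\vartheta)$, we get
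\[
r^2\int_{\S^2}b\big(r^2(1-e\cdot\vartheta)\big)\,d\vartheta=2\pi\int_0^{2r^2}b(y)\,dy\ls\ell_\nu . \qedhere
\]
\end{proof}

\section{Nonlinear estimates and the proof of the main result}\label{sect:nl}

We assume (H) and keep $I=[0,T]$ with $T\le1$. A \emph{finite charge solution} is a distributional solution of \eqref{DKG} with $\psi,\phi\in C(I;L^2)$. For such a solution $\D\psi\in L^\infty L^2$ and $\Box\phi\in L^\infty(L^1+L^2)$. Hence $\phi\in C^1(I;H^{-2})$, Duhamel's formula holds for both equations, and the charge is conserved.

The main step is the following a priori bound, in which the nonlinear part of $\psi$ is slightly smoother than $H^{1/2}$.

\begin{pro}\label{mainpro}
For every $R>0$ there is a constant $C$, independent of $T$, with the following property. If $(\psi,\phi)$ is a finite charge solution on $I$ with $\|(\psi_0,\phi_0,\phi_1)\|_{\H}\le R$, then $\|\psi\|_U\le C$ and
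\begin{equation}\label{eq:main}
\|\delta_h\psi\|_U\le C\big(\|\delta_h\psi_0\|_{L^2}+|h|^{\frac12+\frac1{80}}\big),\qquad|h|\le1 .
\end{equation}
\end{pro}

The proof takes up the next two subsections. In them we fix such a solution, and constants may depend on $R$ and on $F,G,W$. Set
\[
\omega(\lambda)=\sup_{|h|\le1/\lambda}\|\delta_h\psi\|_U,\qquad\lambda\ge1 .
\]
This function is nonincreasing, and $\|P_{>\lambda}\psi\|_U\ls\omega(\lambda)$ by \eqref{eq:diff}. We have $\|\delta_h\psi_0\|_{L^2}\ls|h|^{1/2}$. The differences satisfy
\begin{equation}\label{eq:dh}
\D\delta_h\psi=-i\gamma^0F(\tau_h\phi)\,\delta_h\psi-i\gamma^0\,\delta_h(F(\phi))\,\psi,
\end{equation}
where $\delta_h(F(\phi))$ is admissible and $|\delta_h(F(\phi))|\ls\min(1,|\delta_h\phi|)$.

\subsection{A priori estimates, part 1: logarithmic regularity}

\begin{lem}\label{lem:basic}
We have $\|\psi\|_U+\|\phi\|_{L^\infty L^2}\ls1$ and $\|\delta_h\phi\|_{L^\infty L^2}\ls|h|^{2/5}$ for $|h|\le1$.
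\end{lem}

\begin{proof}
Charge conservation and the bound on $F$ give $\|\D\psi\|_{L^2L^2}\ls1$. So $\|\psi\|_U\ls1$, by Lemma \ref{lem:duh} with $\eps=1$. The same holds on every interval $[0,t]\subset I$.

By \eqref{null} we may apply Lemma \ref{lem:wave} on $[0,t]$ with $N_1=-W(\phi)$ and $N_2=\psi^\dag\gamma^0G(\phi)\psi$. This yields
\[
\|P_\nu\phi(t)\|_{L^2}\ls\ell_\nu\nu^{-\frac12}\Big(1+\int_0^t\|\phi(s)\|_{L^2}\,ds\Big).
\]
Summing over $\nu$ and using Gronwall's inequality gives $\|\phi\|_{L^\infty L^2}\ls1$. Then \eqref{eq:diff} gives
\[
\|\delta_h\phi\|_{L^\infty L^2}\ls\sum_\nu\min(1,\nu|h|)\,\ell_\nu\nu^{-\frac12}\ls|h|^{\frac25}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:log}
For every $A>0$ we have $\omega(\lambda)\ls_A(\log2\lambda)^{-A}$.
\end{lem}

\begin{proof}
Let $\Omega(\lambda,t)=\sup_{|h|\le1/\lambda}\|\delta_h\psi(t)\|_{L^2}$, and let $|h|\le1/\lambda$. In the last term of \eqref{eq:dh} split $\psi$ at frequency $\mu=\lambda^{1/5}$. By Bernstein's inequality, Lemma \ref{lem:basic} and \eqref{eq:diff},
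\[
\|\delta_h(F(\phi))\psi\|_{L^2}\ls\|\delta_h\phi\|_{L^2}\|P_{\le\mu}\psi\|_{L^\infty}+\|P_{>\mu}\psi\|_{L^2}
\ls\lambda^{-\frac25}\mu^{\frac32}+\Omega(\mu,t)
\]
at each time $t$. Since $\Omega$ is nonincreasing in $\lambda$, it follows that
\begin{equation}\label{eq:rate}
\|\D\delta_h\psi(t)\|_{L^2}\ls\lambda^{-\frac1{10}}+\Omega(\lambda^{\frac15},t).
\end{equation}
Integrating in time,
\[
\Omega(\lambda,t)\le C\lambda^{-\frac1{10}}+C\int_0^t\Omega(\lambda^{\frac15},s)\,ds,\qquad\lambda\ge1 .
\]
Iterate this $j$ times, and use $\Omega\le C$ in the last integral:
\[
\Omega(\lambda,t)\le\sum_{i=0}^{j-1}\frac{C^{i+1}}{i!}\lambda^{-5^{-i}/10}+\frac{C^{j+1}}{j!}\ls\lambda^{-5^{-j}/2}+\frac{C^j}{j!}.
\]
For large $\lambda$ let $j$ be the largest integer with $5^j\le(\log\lambda)^{1/2}$. The first term is then at most $\exp(-\frac12\sqrt{\log\lambda})$. The second is $\ls_A5^{-2Aj}\ls_A(\log\lambda)^{-A}$. Hence $\Omega(\lambda,t)\ls_A(\log2\lambda)^{-A}$ for all $\lambda\geq1$. Inserting this in \eqref{eq:rate} and applying Lemma \ref{lem:duh} with $\eps=1$ gives the claim.
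\end{proof}

\subsection{A priori estimates, part 2: from logarithms to powers}
Set
\[
\Lambda(\mu)=1+\|P_{\le\mu}\psi\|_{L^1L^\infty}.
\]
The next lemma shows that the dependence of the tail on itself is essentially cubic.

\begin{lem}\label{lem:cubic}
For each $\nu$ choose any numbers $\mu_\nu,\mu_\nu'\ge1$, and let
\[
B(h)=\sum_\nu\min(1,\nu|h|)\,\ell_\nu\,\big(\nu^{-\frac12}\Lambda(\mu_\nu)+\omega(\mu_\nu)^2\big)\big(\nu^{-\frac12}\Lambda(\mu'_\nu)+\omega(\mu'_\nu)\big).
\]
Then for $0<\eps<1$,
\begin{equation}\label{eq:cubic}
\|\delta_h\psi\|_U\ls_\eps\|\delta_h\psi_0\|_{L^2}+B(h)^{1-\eps}.
\end{equation}
\end{lem}

\begin{proof}
Fix $\nu$. Write $\Box\phi=N_1+N_2$ with $N_2=(P_{>\mu_\nu}\psi)^\dag\gamma^0G(\phi)P_{>\mu_\nu}\psi$. Apart from $-W(\phi)$, each term of $N_1$ contains a factor $P_{\le\mu_\nu}\psi$. Thus $\|N_1\|_{L^1L^2}\ls\Lambda(\mu_\nu)$. By \eqref{null}, Lemma \ref{lem:wave} and \eqref{eq:diff},
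\[
\|\delta_hP_\nu\phi\|_{Y_\nu}\ls\min(1,\nu|h|)\,\ell_\nu\big(\nu^{-\frac12}\Lambda(\mu_\nu)+\omega(\mu_\nu)^2\big).
\]
Let $\chi$ be an atom, and split $\psi$ at frequency $\mu_\nu'$. We use H\"older's inequality for the low part and the definition of $Y_\nu$ for the high part. This gives
\[
\int|\delta_hP_\nu\phi|\,[\chi,\psi]\,dz\ls\|\delta_hP_\nu\phi\|_{Y_\nu}\big(\nu^{-\frac12}\Lambda(\mu'_\nu)+\omega(\mu'_\nu)\big).
\]

Let $f$ be the last term of \eqref{eq:dh}. Then $\|f\|_{L^2L^2}\ls1$, and by \eqref{null}
\[
\Big|\int\chi^\dag f\,dz\Big|\ls\sum_\nu\int|\delta_hP_\nu\phi|\,[\chi,\psi]\,dz\ls B(h).
\]
By Lemma \ref{lem:duh}, the Duhamel integral of $f$ has $U$ norm $\ls_\eps B(h)^{1-\eps}$. The other term of \eqref{eq:dh} is $O(|\delta_h\psi|)$. So Gronwall's inequality bounds $\|\delta_h\psi\|_{L^\infty L^2}$ by the right side of \eqref{eq:cubic}. The Duhamel integral of that other term then obeys the same bound in $U$, by Lemma \ref{lem:duh} with $\eps=1$.
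\end{proof}

\begin{lem}\label{lem:power}
There is $s>0$, depending only on $R,F,G,W$, such that $\omega(\lambda)\ls\lambda^{-s}$.
\end{lem}

\begin{proof}
By \eqref{eq:str} we have $\Lambda(\mu)\ls\mu^{7/6}$. Take $\mu_\nu=\mu'_\nu=\nu^{2/5}$. Since $\omega\ls1$,
\[
B(h)\ls\sum_\nu\min(1,\nu|h|)\,\ell_\nu\big(\nu^{-\frac1{30}}+\omega(\nu^{\frac25})^3\big).
\]
Let $|h|\le1/\lambda$ and $\theta=\frac9{25}$. The terms with $\nu\le\lambda^{9/10}$ contribute $\ls\lambda^{-1/10}\log2\lambda$. For the other terms $\nu^{2/5}\ge\lambda^\theta$, so they contribute
\[
\ls\lambda^{-\frac3{100}}\log2\lambda+\omega(\lambda^\theta)^{2.98}\sum_\nu\ell_\nu\,\omega(\nu^{\frac25})^{0.02}.
\]
The last sum is bounded, by Lemma \ref{lem:log} with $A=200$. Thus $B(h)\ls\lambda^{-1/40}+\omega(\lambda^\theta)^{2.98}$. Now \eqref{eq:cubic} with $\eps=0.02$ gives
\begin{equation}\label{eq:rec}
\omega(\lambda)\le C_0\lambda^{-\frac1{50}}+C_0\,\omega(\lambda^\theta)^p,\qquad p=2.9 .
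\end{equation}
The point is that $p\theta>1$.

Fix $\eta>0$ with $C_0\eta^{p-1}\le\frac12$. By Lemma \ref{lem:log} we can fix $\lambda_0\ge2$ such that $\omega(\lambda_0)\le\eta/2$ and $C_0\lambda_0^{-1/100}\le\eta/2$. Finally fix $s_0\in(0,\frac1{100}]$ with $\lambda_0^{s_0}\le2$. These choices depend only on $R,F,G,W$.

Let $\lambda_{i+1}=\lambda_i^{1/\theta}$. We claim that $\omega(\lambda_i)\le\eta\lambda_i^{-s_0}$ for all $i$. This holds for $i=0$. If it holds for $i$, then \eqref{eq:rec} gives
\[
\omega(\lambda_{i+1})\le\frac\eta2\lambda_{i+1}^{-\frac1{100}}+C_0\eta^p\lambda_{i+1}^{-p\theta s_0}\le\eta\lambda_{i+1}^{-s_0}.
\]
Since $\omega$ is nonincreasing, the lemma follows with $s=\theta s_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainpro}]
The bound on $\|\psi\|_U$ is in Lemma \ref{lem:basic}. Suppose that $\omega(\lambda)\ls\lambda^{-s}$ for some $s\in(0,\frac12]$. Then $\|P_\nu\psi\|_U\ls\nu^{-s}$, and \eqref{eq:str} gives $\Lambda(\mu)\ls\mu^{\frac76-s}$. Take $\mu_\nu=\nu^{3/10}$ and $\mu'_\nu=\nu^{3/7}$. Since $s\le\frac12$,
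\[
\nu^{-\frac12}\Lambda(\mu_\nu)+\omega(\mu_\nu)^2\ls\nu^{-\frac3{20}-\frac{3s}{10}}+\nu^{-\frac{3s}5}\ls\nu^{-\frac{3s}5},\qquad
\nu^{-\frac12}\Lambda(\mu'_\nu)+\omega(\mu'_\nu)\ls\nu^{-\frac{3s}7}.
\]
Hence $B(h)\ls|h|^{36s/35}\log(2/|h|)$ for $|h|\le1$. As $\frac{36}{35}>\frac{41}{40}$, the estimate \eqref{eq:cubic} with a small $\eps$ yields
\begin{equation}\label{eq:step}
\|\delta_h\psi\|_U\ls\|\delta_h\psi_0\|_{L^2}+|h|^{\frac{41}{40}s}.
\end{equation}
In particular the hypothesis holds again, with $s$ replaced by $\min(\frac12,\frac{41}{40}s)$. Starting from Lemma \ref{lem:power}, we reach $s=\frac12$ in finitely many steps. For $s=\frac12$ the bound \eqref{eq:step} is \eqref{eq:main}.
\end{proof}

\begin{cor}\label{cor:energy}
Under the hypotheses of Proposition \ref{mainpro}, $(\psi,\phi,\partial_t\phi)\in C(I;\H)$ and
\[
\|(\psi,\phi,\partial_t\phi)\|_{L^\infty\H}+\|\psi\|_{L^4L^4}\le C(R).
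\]
Moreover $\|P_{>\lambda}\psi\|_{L^\infty H^{1/2}\cap L^4L^4}\to0$ as $\lambda\to\infty$, uniformly for data in a compact subset of $\H$.
\end{cor}

\begin{proof}
By \eqref{eq:main} and \eqref{eq:diff},
\[
\nu^{\frac12}\|P_\nu\psi\|_U\ls c_\nu:=\nu^{-\frac1{80}}+\sum_{\nu'}\min\Big(\frac\nu{\nu'},\frac{\nu'}\nu\Big)^{\frac12}\nu'^{\frac12}\|P_{\nu'}\psi_0\|_{L^2},
\]
where $\nu'$ is dyadic. The sequence $(c_\nu)$ is bounded in $\ell^2$. Its tails are uniformly small when $\psi_0$ ranges over a compact subset of $H^{1/2}$. The claims about $\psi$ now follow from \eqref{eq:str} and the Littlewood-Paley inequality. In particular $\|\Box\phi\|_{L^2L^2}\ls1$, and the energy inequality for $\Box$ gives the claims about $\phi$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:pv} and \ref{thm:main}}
Theorem \ref{thm:pv} follows from Theorem \ref{thm:main} and Lemma \ref{lem:dyson}. The reflection $(t,x)\mapsto(-t,-x)$ only changes the sign of $F$, so we may restrict attention to $t\ge0$. It is enough to prove Theorem \ref{thm:main} on $[0,1]$, since the result can then be iterated.

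\medskip
{\it Differences and uniqueness.} Let $(\psi,\phi)$ and $(\psi',\phi')$ be finite charge solutions on $I$ whose data have norm at most $R$ in $\H$. Corollary \ref{cor:energy} applies to both. The differences $w=\psi-\psi'$ and $\varphi=\phi-\phi'$ satisfy
\[
|\D w|\ls|w|+|\varphi|\varrho,\qquad|\Box\varphi|\ls|\varphi|+|w|\varrho+|\varphi|\varrho^2,\qquad\varrho=|\psi|+|\psi'| .
\]
On any subinterval of $I$, H\"older's inequality gives
\begin{gather*}
\|\varphi\varrho\|_{L^1L^2}\le\|\varphi\|_{L^4L^4}\|\varrho\|_{L^4L^4},\qquad
\|w\varrho\|_{L^{\frac43}L^{\frac43}}\le\|w\|_{L^\infty L^2}\|\varrho\|_{L^4L^4},\\
\|\varphi\varrho^2\|_{L^{\frac43}L^{\frac43}}\le\|\varphi\|_{L^4L^4}\|\varrho\|_{L^4L^4}^2 .
\end{gather*}
Divide $I$ into $C(R)$ short intervals on each of which $\|\varrho\|_{L^4L^4}$ is small. On each of them apply \eqref{eq:inh} and the $L^2$ estimate for $\D$. We obtain
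\begin{equation}\label{eq:lip}
\|(w,\varphi,\partial_t\varphi)\|_{L^\infty(L^2\times H^{\frac12}\times H^{-\frac12})}+\|\varphi\|_{L^4L^4}
\le C(R)\|(w,\varphi,\partial_t\varphi)(0)\|_{L^2\times H^{\frac12}\times H^{-\frac12}} .
\end{equation}
This proves uniqueness.

\medskip
{\it Data in $\H^j$.} For $j\ge2$ the nonlinearities are locally Lipschitz on $H^j\times H^j$, so there is a local solution in $\H^j$. By Moser's inequalities it continues as long as $\psi$ and $\phi$ stay bounded. It therefore suffices to bound the $\H^2$ norm on each interval $[0,T]\subset[0,1]$ of existence, uniformly in $T$. In this step constants depend on the $\H^2$ norm of the data.

Apply \eqref{eq:lip} to the solution and its translate by $h$, divide by $|h|$, and let $h\to0$. Together with Corollary \ref{cor:energy} this gives
\[
\|\psi\|_{L^\infty H^1}+\|\phi\|_{L^\infty H^1}+\|\nabla\phi\|_{L^4L^4}\ls1 .
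\]
Let
\[
Z(t)=1+\|\psi(t)\|_{H^2}+\|(\phi,\partial_t\phi)(t)\|_{H^2\times H^1}^2,\qquad a(t)=1+\|\nabla\phi(t)\|_{L^4}.
\]
Interpolation with the $H^1$ bound gives $\|\psi\|_{L^\infty}\ls Z^{1/2}$. Hence $\|\psi\|_{L^8}^2\le\|\psi\|_{L^4}\|\psi\|_{L^\infty}\ls Z^{1/2}$. By the product rule, at each time,
\begin{align*}
\|F(\phi)\psi\|_{H^2}&\ls\|\psi\|_{H^2}+\|\nabla\phi\|_{L^4}\|\nabla\psi\|_{L^4}+\big(\|\phi\|_{H^2}+\|\nabla\phi\|_{L^4}^2\big)\|\psi\|_{L^\infty}\ls a^2Z,\\
\|\Box\phi\|_{H^1}&\ls\|\phi\|_{H^1}+\|\psi\|_{L^\infty}\|\psi\|_{H^1}+\|\nabla\phi\|_{L^4}\|\psi\|_{L^8}^2\ls aZ^{\frac12}.
\end{align*}
The linear energy estimates give $Z(t)\ls1+\int_0^ta^2Z\,ds$. Since $a\in L^4_t$, Gronwall's inequality bounds $Z$. Thus the solution exists on $[0,1]$ and is continuous in $\H^j$.

\medskip
{\it Data in $\H$ and continuous dependence.} Let $(\psi^i,\phi^i)$ be finite charge solutions on $[0,1]$ whose data converge in $\H$. By \eqref{eq:lip}, they converge in $C([0,1];L^2\times H^{1/2})$ to a pair $(\psi,\phi)$. By Bernstein's inequality and the uniform tail bound in Corollary \ref{cor:energy}, $\psi^i\to\psi$ in $L^\infty H^{1/2}\cap L^4L^4$.

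The coefficients $F(\phi^i)$ and $G(\phi^i)$ are uniformly bounded and converge in measure. Hence all the nonlinear terms converge in $L^2L^2$. So $(\psi,\phi)$ solves \eqref{DKG}, and by the energy inequality $(\phi^i,\partial_t\phi^i)$ converges in $C([0,1];H^1\times L^2)$.

Approximating given data in $\H$ by data in $\H^2$, we obtain existence. For a general convergent sequence of data the same argument gives continuous dependence. Boundedness on bounded sets is contained in Corollary \ref{cor:energy}. \qed

\end{document}
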